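# The minimax regret of sparse individualized treatment rules under a margin condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian and Murphy (2011) proved that $\ell_1$-penalized least squares gives a treatment rule with regret $O((s\log(Jn)/n)^{(1+\alpha)/(2+\alpha)})$. Here $s$ is the sparsity, $J$ the number of basis functions and $\alpha$ the margin exponent. Under their hypotheses, we construct a rule for which the exponent improves to $(2+2\alpha)/(4+\alpha)$. When $J\ge n$, $s\log J\le n^{1-\zeta}$ and the optimal treatment is unique, we show that the minimax regret is, up to constants,

$$\min\Big\{\Big(\frac{s^2\log J}{n}\Big)^{\frac{1+\alpha}{2}},\ \Big(\frac{s\log J}{n}\Big)^{\frac{2+2\alpha}{4+\alpha}}\Big\}.$$

Our rule adapts to $s$ and $\alpha$ and satisfies an oracle inequality under misspecification. For $\alpha<2$ the rate is attained in polynomial time. The estimator of Qian and Murphy does not attain it.

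## 1. Setting and previous results

We observe independent copies of $(X,A,R)$: covariates, a treatment from a finite set with known randomization probabilities $p(a|x)$, and a response. Put

$$Q_0(X,A)=E(R|X,A),\qquad T_0=Q_0-E(Q_0|X),\qquad \Delta(x,a)=\max_{a'}T_0(x,a')-T_0(x,a).$$

The regret of a rule $d$ is its loss in Value, $\operatorname{Reg}(d)=V(d_0)-V(d)=E\Delta(X,d(X))$.

Let $\operatorname{gap}(x)$ be the smallest positive value of $\Delta(x,\cdot)$, or $\infty$ if there is none. We say there are *no ties* if the optimal treatment is almost surely unique. Given basis functions $\phi_1,\dots,\phi_J$ of $(x,a)$, write

$$f_\theta=\sum_j\theta_j\phi_j,\qquad \mathcal E(\theta)=E(f_\theta-T_0)^2.$$

The *greedy rule* $d_\theta$ maximizes $f_\theta(x,\cdot)$. We assume:

- **(A1)** $p(a|x)\ge 1/S$, and $E(|R|^k|X,A)\le k!M^k$ for all integers $k\ge1$, with $M\ge1$ known.
- **(A2)** $P(\operatorname{gap}(X)\le t)\le C_0t^\alpha$ for all $t>0$, where $\alpha\ge0$.
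- **(A3)** $|\phi_j|\le1$, $E(\phi_j|X)=0$, and $Ef_u^2\ge\beta\|u\|_2^2$ for all $u$, where $0<\beta\le1$.

(A2) is the margin condition of [1], and it allows ties. (A3) is the assumption of [1] on the treatment part of the dictionary, after rescaling. We do not model the main effect.

Fix $\delta\in(0,1)$. For a vector $\theta$ with $s=\|\theta\|_0$, set

$$L=\log\frac{Jn}{\delta},\qquad \kappa=\frac{1+\alpha}{2+\alpha},\qquad r=\frac{sL}{\beta n},\qquad b=\frac{s}{\beta}\sqrt{\frac Ln}.$$

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $S,M,C_0,\alpha$. We assume $n\ge200$.

**Previous results.** The main result of Qian and Murphy [1, Theorems 4.1–4.2] is that their $\ell_1$-penalized least squares ($\ell_1$-PLS) rule satisfies, with probability at least $1-1/n$,

$$\operatorname{Reg}\lesssim\min_\theta\{\mathcal E(\theta)^\kappa+r^\kappa\}.\tag{1}$$

The minimum is over a set $\Theta_n$ of vectors with sparsity $O(\sqrt{n/\log(Jn)})$.

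The same exponent $\kappa$ appears in later work. Abramovich, Grinshtein and Levy [2] obtain $(s\log(eJ/s)/n)^\kappa$ for sparse logistic classification. Kitagawa and Tetenov [3] show that $\kappa$ is the minimax exponent for VC classes of rules, with no eigenvalue condition.

A second known bound combines the $\ell_1$ error of the Lasso with the sup-norm comparison of Audibert and Tsybakov [4]. In a correct model it gives

$$\operatorname{Reg}\lesssim b^{1+\alpha}.\tag{2}$$

This is the per-round rate in the Lasso bandit literature; see Lee, Hwang and Oh [5]. Hu, Kallus and Mao [6] prove the corresponding rate $n^{-(1+\alpha)/2}$ in fixed dimension.

To my knowledge, the smaller of (1) and (2) is, up to logarithms, the best previous guarantee under these assumptions.

## 2. New results

Put $\ell=1$ if there are no ties, and $\ell=1+\alpha\log(1/r)$ otherwise. Define

$$\mathcal B(\theta)=\mathcal E(\theta)^\kappa+\min\Big\{b^{1+\alpha},\ \big(\sqrt\ell\,r\big)^{\frac{2+2\alpha}{4+\alpha}}\Big\},\qquad \mathcal B(0)=\mathcal E(0)^\kappa.$$

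For $r\le1$ we have $\ell r^{\alpha/(2+\alpha)}\le2+\alpha$, and therefore

$$\big(\sqrt\ell\,r\big)^{\frac{2+2\alpha}{4+\alpha}}\le Cr^\kappa.\tag{3}$$

So $\mathcal B$ is never worse than (1), up to a constant. For every $\alpha>0$ its estimation term is polynomially smaller.

Our procedures use two or three independent samples of size $n$, obtained by splitting the data. They do not use $s,\alpha,C_0$ or $\beta$.

**Theorem 1 (oracle inequality).** Assume (A1)–(A3). The rule $\hat d$ of Section 5 satisfies, with probability at least $1-\delta$,

$$\operatorname{Reg}(\hat d)\le C\inf\{\mathcal B(\theta):\ r\log^2n\le c\}.$$

The constants in [1] depend on a sup-norm approximation error rather than on a bound for $Q_0$. The improvement also holds in that form.

**Corollary 2.** Assume exactly the hypotheses of [1, Theorem 4.2], and use its notation. There is a rule $\hat d$ such that, with probability at least $1-2/n$,

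$$\operatorname{Reg}(\hat d)\le C\inf_{\theta\in\Theta_n}\mathcal B(\theta^{(2)}).$$

Here $\theta^{(2)}$ is the treatment part of $\theta$ and $\delta=1/n$. The constant $C$ depends only on $S,C_0,\alpha,U$ and $k_0=82\max\{c,\sigma,\eta\}$.

**Theorem 3 (polynomial time).** Assume (A1)–(A3), no ties, and $\alpha<2$. The rule $\hat d$ of Section 6 is computed from $O(\log^3n)$ Lasso problems. With probability at least $1-\delta$,

$$\operatorname{Reg}(\hat d)\le C\inf\{\mathcal B(\theta):\ \|f_\theta-T_0\|_\infty\le M,\ (\mathcal E(\theta)+r)\log^3n\le c\}.$$

For the lower bounds, let $\mathcal P$ be the following class of trials:

- $X\in[-1,1]^J$, $A$ is an independent uniform sign, and $\phi_j(x,a)=ax_j$.
- $R=AX^\top\theta+\varepsilon$, with independent $\varepsilon\sim N(0,1)$ and $\|\theta\|_0\le s$.
- $EXX^\top\succeq I/2$ and $0<|X^\top\theta|\le2$ almost surely, and (A2) holds with $C_0=1$.

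These trials have no ties and satisfy (A1)–(A3) with absolute constants.

**Theorem 4 (minimax rate).** Fix $\alpha>0$ and $\zeta\in(0,1)$. Suppose $J\ge n$, $s\ge2$ and $s\log J\le n^{1-\zeta}$. Put

$$\rho=\min\Big\{s\sqrt{\frac{\log J}{n}},\ \Big(\frac{s\log J}{n}\Big)^{\frac2{4+\alpha}}\Big\}.$$

For $n\ge n_0(\alpha,\zeta)$,

$$\inf_{\hat d}\sup_{P\in\mathcal P}E\operatorname{Reg}(\hat d)\asymp\rho^{1+\alpha},$$

with constants depending only on $\alpha,\zeta$. Moreover, $\inf_{\hat d}\sup_{P\in\mathcal P}P(\operatorname{Reg}(\hat d)\ge c\rho^{1+\alpha})\to1$ for some $c=c(\alpha,\zeta)>0$.

**Theorem 5 ($\ell_1$-PLS is suboptimal).** In the setting of Theorem 4, put $\tau=\sqrt{\log(Jn)/n}$ and suppose $s\tau\le1/2$. There is $P\in\mathcal P$ under which, with probability tending to one, the $\ell_1$-PLS rule of [1] has regret at least

$$c\min\{(s\tau)^{1+\alpha},(s\tau^2)^\kappa\}$$

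simultaneously for all penalties $\lambda\in[82\tau,1]$. (The theorems of [1] require $\lambda\ge82\tau$ here.)

The new rate beats both (1) and (2) once $s\gg(n/\log J)^{\alpha/(4+2\alpha)}$. In the standard case $\alpha=1$, the exponent rises from $2/3$ to $4/5$. For example, with $\alpha=1$ and $s=n^{1/4}$, both earlier bounds give $n^{-1/2}$, while the minimax regret is $n^{-3/5}$, up to logarithms.

**Ideas and credit.** The Lasso locates $\theta$ in an $\ell_1$ ball of radius about $b$. By Maurey's sampling argument, used for margins by Schapire et al. [7], about $\exp(b^2L/t^2)$ candidates represent this ball at resolution $t$. Balancing the resulting errors $t^{1+\alpha}$ and $b^2L/(nt^3)$ gives $t^{4+\alpha}=r^2$.

This is the balance of the hybrid classifier in [4] with entropy exponent 2. We apply it locally around the Lasso, without a sup-norm net. We also use high-confidence policy improvement [8], localization near the decision boundary [9], and the second-moment method for sparse alternatives [10].

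**What remains open.** The rule in Theorem 1 uses exhaustive search, and I do not know whether its rate is attainable in polynomial time for $\alpha\ge2$. I also do not know whether the factor $\ell$ is necessary when there are ties.

## 3. Preliminaries

Write $P_m$ for an average over $m\le n$ observations. By (A1), there are at most $S$ treatments, $|T_0|\le2M$, and $\Delta\le2M$.

**Concentration.** We use Bernstein's inequality [11, Theorem 2.10]. If $E|W|^k\le k!\mu\nu^k$ for all $k\ge2$, then with probability at least $1-2e^{-x}$,

$$|P_mW-EW|\le\nu\big(2\sqrt{\mu x/m}+x/m\big).\tag{4}$$

For $0\le W\le\nu$, taking $\mu=EW/\nu$ gives

$$|P_mW-EW|\le EW/2+3\nu x/m.\tag{5}$$

Let $\xi=R-T_0(X,A)$. Then $E(\xi\phi_j|X)=0$ and $E(|\xi|^k|X)\le k!(3M)^k$. Hence, for a fixed covariate set $D$, with probability at least $1-2\delta/n$,

$$\max_j|P_m1_D\xi\phi_j|\le3M\big(2\sqrt{P(D)L/m}+L/m\big).\tag{6}$$

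**The margin condition.** For a function $y\ge0$, let $\Psi(y)=E[y(X)1\{\operatorname{gap}(X)\le5y(X)\}]$. For a constant $t>0$, (A2) and a split on $\{y\le t\}$ give

$$\Psi(t)\le Ct^{1+\alpha},\qquad \Psi(y)\le Ct^{1+\alpha}+Ey^2/t.\tag{7}$$

Suppose $\Delta(x,d(x))\le y_1+2y_2+2y_3$ with $y_i\ge0$. Wherever $d$ is suboptimal, $\operatorname{gap}\le\Delta\le5\max_i y_i$. Thus

$$\operatorname{Reg}(d)\le5\{\Psi(y_1)+\Psi(y_2)+\Psi(y_3)\}.\tag{8}$$

Put $y_\theta(x)=\max_a|f_\theta-T_0|(x,a)$, so that $Ey_\theta^2\le S\mathcal E(\theta)$. The rule $d_{\hat\theta}$ has $\Delta\le2\|\hat\theta-\theta\|_1+2y_\theta$. Optimizing over $t$ in (7) gives

$$\operatorname{Reg}(d_{\hat\theta})\le C\{\|\hat\theta-\theta\|_1^{1+\alpha}+\mathcal E(\theta)^\kappa\}.\tag{9}$$

Every rule is greedy for $f_0=0$, so every rule has regret at most $C\mathcal B(0)$. In each upper bound we may therefore fix a deterministic $\theta\ne0$ within a factor 2 of the infimum. Since regret is bounded, we may also assume $\mathcal E:=\mathcal E(\theta)\le1$. Note that then $L/n\le r\le1$.

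**Maurey sampling.** Let $\mathcal V(B,k)$ be the set of averages of $k$ vectors from $\{0,\pm B\mathbf e_1,\dots,\pm B\mathbf e_J\}$. It has at most $(2J+1)^k$ elements.

Given $\|u\|_1\le B$, draw $B\operatorname{sign}(u_j)\mathbf e_j$ with probability $|u_j|/B$, and $0$ otherwise. Let $v$ be the average of $k$ independent draws. By Hoeffding's inequality, for each $z\in[-1,1]^J$,

$$P_v(|z^\top(v-u)|>y)\le2e^{-ky^2/(2B^2)}.\tag{10}$$

The next two lemmas are of a standard type; compare Rudelson and Zhou [12].

**Lemma 6.** For i.i.d. copies of $Z\in[-1,1]^J$, with probability at least $1-\delta/n$, every $u$ satisfies

$$E(Z^\top u)^2\le CP_m(Z^\top u)^2+C\|u\|_1^2\,\frac{L\log^2n}{m}.$$

*Proof.* Let $N=\lceil\log_2n\rceil$. For $y\in\{1,\frac12,\dots,2^{-N}\}$, take $k=\lceil32y^{-2}\log(2n)\rceil$. By (5) and a union bound, with the stated probability,

$$P(|Z^\top v|>y/2)\le2P_m(|Z^\top v|>y/2)+CkL/m$$

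for all these $y$ and all $v\in\mathcal V(1,k)$.

Let $\|u\|_1=1$ and $g=Z^\top u$. By (10), $P_v(|z^\top(v-u)|>y/4)\le1/n$ for every $z$. Averaging the last display over $v$ gives

$$P(|g|>y)\le2P_m(|g|>y/4)+\frac{CL\log n}{my^2}.$$

Multiply by $y^2$ and sum over $y$. The result follows from $g^2\le n^{-2}+4\sum_yy^21\{|g|>y\}$ and $\sum_yy^21\{|g|>y/4\}\le22g^2$. ∎

Our *pilot* $\hat\theta$ minimizes $P_n(R-f_\theta)^2+\lambda\|\theta\|_1$ on the first sample, with $\lambda=36M\sqrt{L/n}$.

**Lemma 7.** Fix $\theta\ne0$ with $\mathcal E\le1$ and $r\log^2n\le c$. With probability at least $1-5\delta/n$,

$$\|\hat\theta-\theta\|_1\le B_*:=C_1(\mathcal E+r)\sqrt{n/L},$$

where $C_1\ge1$ is a constant.

*Proof.* We have $\|\theta\|_1^2\le(s/\beta)Ef_\theta^2\le Cs/\beta$, so $(f_\theta-T_0)^2\le Cs/\beta$. Work on the events of (5) with $x=L$, of (6), and of Lemma 6. On them,

$$\mathcal E_n:=P_n(f_\theta-T_0)^2\le C(\mathcal E+r),\qquad \max_j|P_n\xi\phi_j|\le\lambda/4.$$

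Put $u=\hat\theta-\theta$ and $I=\operatorname{supp}\theta$. Comparing the objective at $\hat\theta$ and $\theta$ gives

$$P_n(f_{\hat\theta}-T_0)^2+\tfrac\lambda2\|u\|_1\le\mathcal E_n+2\lambda\|u_I\|_1.$$

If $\lambda\|u_I\|_1\le\mathcal E_n$, then $\lambda\|u\|_1\le6\mathcal E_n$ and we are done. Otherwise $\|u\|_1\le6\|u_I\|_1$ and $P_nf_u^2\le8\lambda\|u\|_1$. Lemma 6 then gives

$$\frac{\beta}{36s}\|u\|_1^2\le Ef_u^2\le C\lambda\|u\|_1+C\|u\|_1^2\frac{L\log^2n}{n}.$$

For small $c$ the last term is absorbed on the left. Hence $\|u\|_1\le Cs\lambda/\beta\le Cr\sqrt{n/L}$. ∎

## 4. Repeated safe improvement

With ties, two optimal rules can disagree on a large set. The usual variance bound for empirical Value maximization then fails. We instead change the current rule only where a candidate rejects its action.

A *screen* $\Gamma$ assigns to each $x$ a nonempty set of treatments $\Gamma(x)$ and a default $d_\Gamma(x)\in\Gamma(x)$. For a rule $d$, let $d^\Gamma(x)=d(x)$ if $d(x)\in\Gamma(x)$, and $d^\Gamma(x)=d_\Gamma(x)$ otherwise. Define

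$$H_t(\Gamma)=E\max_{a\in\Gamma(X)}\Delta(X,a)+t\,P\big(\exists a\notin\Gamma(X):\Delta(X,a)<t\big).$$

**Procedure.** The inputs are an initial rule, a finite library of screens with weights satisfying $\sum_\Gamma e^{-w_\Gamma}\le1$, and a fresh sample of size $n$. Take disjoint blocks of sizes

$$n_j=\lfloor n/(2j^2)\rfloor\ge n/(4j^2),\qquad j=1,\dots,N=\lceil\log_2n\rceil.$$

Use them in the order $j=N,\dots,1$. In round $j$, with current rule $d$, define for each $\Gamma$

$$W_\Gamma=R\,\frac{1\{A=d^\Gamma(X)\}-1\{A=d(X)\}}{p(A|X)},\qquad D_\Gamma=\{x:d(x)\notin\Gamma(x)\},$$

$$\omega_\Gamma=\frac{w_\Gamma+L}{n_j},\qquad \operatorname{pen}_\Gamma=6SM\Big(\sqrt{P_{n_j}(D_\Gamma)\,\omega_\Gamma}+\omega_\Gamma\Big).$$

Choose $\Gamma$ maximizing $P_{n_j}W_\Gamma-\operatorname{pen}_\Gamma$. If the maximum is positive, replace $d$ by $d^\Gamma$.

**Lemma 8.** With probability at least $1-4N\delta/n$, the final rule $\hat d$ has no more regret than the initial rule, and

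$$\operatorname{Reg}(\hat d)\le C\Big\{H_t(\Gamma)+\frac{w_\Gamma+L}{nt}\Big\}\quad\text{for all }\Gamma\text{ and all }t\in(0,1].$$

*Proof.* Condition on the earlier blocks, and write $\mu=P(D_\Gamma)$ and $\omega=\omega_\Gamma$. We have

$$EW_\Gamma=\operatorname{Reg}(d)-\operatorname{Reg}(d^\Gamma),\qquad E|W_\Gamma|^k\le k!\mu(SM)^k.$$

Apply (4) to $W_\Gamma$ and (5) to $1_{D_\Gamma}$, with $x=w_\Gamma+L$, and take a union bound over screens and rounds. With the stated probability, $\mu\le2P_{n_j}(D_\Gamma)+6\omega$ and

$$|P_{n_j}W_\Gamma-EW_\Gamma|\le\operatorname{pen}_\Gamma\le C(\sqrt{\mu\omega}+\omega).$$

Consequently, the decrease in regret in each round is nonnegative. For every $\Gamma$ it is also at least

$$EW_\Gamma-2\operatorname{pen}_\Gamma\ge EW_\Gamma-t\mu/2-C\omega/t.$$

For all $x$ and $a$,

$$\begin{aligned}&\big[\Delta(x,a)-\Delta(x,d_\Gamma(x))-\tfrac t2\big]1\{a\notin\Gamma(x)\}\\&\qquad\ge\tfrac12\Delta(x,a)-\max_{a'\in\Gamma(x)}\Delta(x,a')-t\,1\{\exists a'\notin\Gamma(x):\Delta(x,a')<t\}.\end{aligned}$$

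Indeed, if $a\in\Gamma(x)$ the right side is nonpositive. If $a\notin\Gamma(x)$, then either $\Delta(x,a)\ge t$ or the last indicator equals one, and the inequality holds in both cases.

Take $a=d(x)$ and integrate. This gives $EW_\Gamma-t\mu/2\ge\frac12\operatorname{Reg}(d)-H_t(\Gamma)$. So round $j$ satisfies

$$\operatorname{Reg}(d_{\rm new})\le\tfrac12\operatorname{Reg}(d)+H_t(\Gamma)+Cj^2\frac{w_\Gamma+L}{nt}.$$

Iterate, using $\sum_jj^22^{1-j}<\infty$. The initial regret contributes at most $2M2^{-N}\le2M/n$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

**The rule.** Let $\mathcal T=\{2^i:i\in\mathbb Z,\ |i|\le N\}$. For $B,t\in\mathcal T$ with $t\le1$, for $1\le k\le n^2$, and for $v\in\mathcal V(B,k)$, include in the library the screen

$$\Gamma_{v,t}(x)=\{a:f_{\hat\theta+v}(x,a)\ge\max_{a'}f_{\hat\theta+v}(x,a')-t\}.$$

Give it the default $d_{\hat\theta+v}$ and the weight $k\log(2J+1)+4\log n$. Since $|\mathcal T|\le n$, these weights are admissible. Run the procedure of Section 4 on the second sample, starting from $d_{\hat\theta}$, and call the output $\hat d$.

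Put $\ell(t)=1$ if there are no ties, and $\ell(t)=1+\alpha\log(1/t)$ otherwise. The following bound holds for any pilot independent of the second sample. It uses only (A1), (A2) and $|\phi_j|\le1$.

**Proposition 9.** On the event of Lemma 8, for all $\theta$, all $t\in[1/n,1]$ and all $B\ge\max\{\|\hat\theta-\theta\|_1,1/n\}$,

$$\operatorname{Reg}(\hat d)\le C\Big\{t^{1+\alpha}+\frac{\mathcal E(\theta)+L/n}{t}+\frac{\ell(t)B^2L}{nt^3}\Big\}.$$

*Proof.* We may assume $\ell(t)B^2/t^2\le n$, since otherwise the bound is trivial. Round $B$ and $t$ up to $\mathcal T$, which changes only constants. Take $k=\lceil32\ell(t)B^2/t^2\rceil\le n^2$.

Draw $v\in\mathcal V(B,k)$ by Maurey sampling from $u=\theta-\hat\theta$. Let $Y_v(x)=\max_a|f_{\hat\theta+v}-f_\theta|(x,a)$. By (10), for every $x$ and $y\ge0$,

$$P_v(Y_v(x)>yt)\le2Se^{-16\ell(t)y^2}.\tag{11}$$

Splitting on the events $it<Y_v\le(i+1)t$ and using (A2), we get

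$$E_v\Psi(Y_v)\le Ct^{1+\alpha}\sum_{i\ge0}(i+1)^{1+\alpha}e^{-16i^2}\le Ct^{1+\alpha}.$$

Let $\bar\Delta(x)=\max_{a\in\Gamma_{v,t}(x)}\Delta(x,a)$. Then $\bar\Delta\le t+2Y_v+2y_\theta$. By (7) and (8),

$$E_vE\bar\Delta\le C\{t^{1+\alpha}+\mathcal E(\theta)/t\}.$$

For the second part of $H_t$, suppose that some $a\notin\Gamma_{v,t}(x)$ has $\Delta(x,a)<t$. There are three cases.

1. If $a$ is suboptimal, then $\operatorname{gap}(x)<t$.
2. If $a$ is the unique optimal treatment and $\operatorname{gap}(x)\ge t$, then $\bar\Delta(x)\ge t$.
3. If $a$ is one of several optimal treatments, its exclusion forces $2(Y_v+y_\theta)>t$.

So $t$ times the indicator of this event is at most

$$t1\{\operatorname{gap}<t\}+\bar\Delta+16y_\theta^2/t+t1\{\text{tie at }x,\ Y_v>t/4\}.$$

The last term vanishes almost surely if there are no ties. Otherwise (11) bounds its expectation by $2Ste^{-\ell(t)}\le2St^{1+\alpha}$.

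Thus $E_vH_t(\Gamma_{v,t})\le C\{t^{1+\alpha}+\mathcal E(\theta)/t\}$, and some $v$ attains this bound. Its weight is at most $CL(1+\ell(t)B^2/t^2)$. Apply Lemma 8. ∎

**Proof of Theorem 1.** The events of Lemmas 7 and 8 hold together with probability at least $1-\delta$. Set

$$t=\max\{(\mathcal E+L/n)^{1/(2+\alpha)},\ (\ell r^2)^{1/(4+\alpha)}\}.$$

Suppose $t\le1$. Since $t\ge r$, we have $\ell(t)\le\ell$. Also $\ell(t)t^\alpha\le1$. Hence

$$\frac{\ell(t)B_*^2L}{nt^3}\le C\,\frac{\ell(t)\mathcal E^2+\ell r^2}{t^3}\le C\{\ell(t)t^{1+2\alpha}+t^{1+\alpha}\}\le Ct^{1+\alpha}.$$

Proposition 9 with $B=B_*$ gives $\operatorname{Reg}(\hat d)\le Ct^{1+\alpha}$. This is trivially true also if $t>1$. Therefore

$$\operatorname{Reg}(\hat d)\le C\big\{\mathcal E^\kappa+(L/n)^\kappa+(\ell r^2)^{\frac{1+\alpha}{4+\alpha}}\big\}.\tag{12}$$

If $\mathcal E\ge r$, then (3) and $L/n\le r$ bound the right side by $C\mathcal E^\kappa$, and we are done.

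If $\mathcal E<r$, then $B_*\le2C_1b$. Since $\hat d$ is no worse than the pilot rule, (9) gives

$$\operatorname{Reg}(\hat d)\le C\{\mathcal E^\kappa+b^{1+\alpha}\}.\tag{13}$$

Now use $r^2=b^2L/n$.

- If $b^{2+\alpha}\le L/n$, then $b\le r^{2/(4+\alpha)}$, so (13) is the desired bound.
- Otherwise $(L/n)^{1/(2+\alpha)}\le r^{2/(4+\alpha)}$. The middle term of (12) can then be dropped, and we take the smaller of (12) and (13). ∎

**Proof of Corollary 2.** Take as pilot the estimator $\hat Q=\Phi\hat\theta$ of [1], with $\lambda_n=2k_0\sqrt{\log(Jn)/n}$. Fix $\theta\in\Theta_n$. Lemmas A.1–A.5 of [1], with their parameters $\rho=0$, $\gamma=1/8$ and $t=\log2n$, show that with probability at least $1-1/n$,

$$\sum_j\sigma_j|\hat\theta_j-\theta_j|\le\frac{10\|\theta\|_0\lambda_n}{\beta},\qquad \sum_{j>J^{(1)}}\sigma_j|\hat\theta_j-\theta_j|\le\frac{10\|\theta^{(2)}\|_0\lambda_n}{\beta}.$$

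Their hypotheses and the definition of $\Theta_n$ give

$$\|\phi_j\|_\infty\le U\sigma_j,\qquad \|\Phi\theta-Q_0\|_\infty\le2\eta,\qquad \|\theta\|_0\lambda_n/\beta\le2k_0/(489U),$$

and also $r\le1$. It follows that $\|\hat Q-Q_0\|_\infty\le k_0$. Rescale the treatment basis functions to sup norm one. The pilot's $\ell_1$ error in their coefficients is then at most $\min(k_0,Cb)$.

Restrict the library to $B\le2k_0+2$. Replace $R$ by $R-\max_a\hat Q(X,a)$, which leaves $\Delta$ unchanged. Any treatment that is optimal, pilot-greedy, or contained in a screen satisfies

$$|Q_0(x,a)-\max_{a'}\hat Q(x,a')|\le5k_0+5.$$

Lemma 8 and Proposition 9 use the moment bound in (A1) only at such treatments, and there it holds with $M=6k_0+5$. Apply Proposition 9 with $B$ equal to the larger of $1/n$ and the pilot's $\ell_1$ error. The proof of Theorem 1 then applies unchanged. ∎

## 6. Proof of Theorem 3

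**The rule.** Split the second sample into blocks of sizes $n_j$ as before, and put $t_i=2^{-i}$. For each $B\in\mathcal T$ and $1\le K\le N$, let $D_1$ be the whole covariate space. For $i=1,\dots,K$:

1. On block $j=K-i+1$, minimize $P_{n_j}[1_{D_i}(R-f_{\theta'})^2]$ subject to $\|\theta'-\hat\theta\|_1\le B$. Call the fitted function $g_i$.
2. Let $D_{i+1}$ consist of the $x\in D_i$ at which the two largest entries of $g_i(x,\cdot)$ differ by at most $t_i$.

Let $d_{B,K}$ be greedy for $g_i$ on $D_i\setminus D_{i+1}$ for $i<K$, and greedy for $g_K$ on $D_K$.

Finally, run Section 4 on a third sample, starting from $d_{\hat\theta}$. Use the singleton screens $\{d_{B,K}(x)\}$ with weights $2\log n$. In total there are $O(\log^3n)$ convex problems and $O(\log^2n)$ screens.

**Analysis.** Put $\bar r=\mathcal E+r$ and

$$t=\max\{(\mathcal E+L/n)^{1/(2+\alpha)},\ \bar r^{\,2/(4+\alpha)}\}.$$

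We show that $\operatorname{Reg}(\hat d)\le Ct^{1+\alpha}$, for which we may assume $t\le1/2$. Consider the pair $(B,K)$ with $B_*\le B<2B_*$ and $t\le t_K<2t$. On the event of Lemma 7, $\theta$ is feasible at every stage. Write

$$\mu_i=P(D_i),\qquad h_i(x)=\max_a|g_i-T_0|(x,a),\qquad F_i=E[1_{D_i}h_i^2].$$

*Step 1: error of one fit.* Condition on the earlier stages, and put $j=K-i+1$ and $m=n_j$. Write $g_i=f_{\theta+u}$, where $\|u\|_1\le2B$. Optimality of $g_i$ implies

$$P_m1_{D_i}f_u^2\le4P_m(f_\theta-T_0)^2+4P_m1_{D_i}\xi f_u.$$

Bound the first term by (5), using $\|f_\theta-T_0\|_\infty\le M$, and the second by (6). Then apply Lemma 6 to the features $1_{D_i}\phi_1,\dots,1_{D_i}\phi_J$. With probability at least $1-5\delta/n$,

$$\begin{aligned}F_i&\le C\Big\{\mathcal E+\frac Lm+B\sqrt{\frac{\mu_iL}m}+\frac{B^2L\log^2n}m\Big\}\\&\le Cj^2\Big\{\mathcal E+\frac Ln+\bar r\sqrt{\mu_i}+\bar r^2\log^2n\Big\}.\end{aligned}$$

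Since $\bar r\log^3n\le1$ and $\alpha<2$, we have $\bar r^2\log^2n\le\bar r^{4/3}\le t^{2+\alpha}$. Therefore

$$F_i\le Cj^2t^2\big(t^\alpha+t^{\alpha/2}\sqrt{\mu_i}\big).\tag{14}$$

*Step 2: the regions shrink.* If $x\in D_{i+1}$ and $h_i(x)\le t_i$, the two largest entries of $T_0(x,\cdot)$ differ by at most $3t_i$. As there are no ties,

$$\mu_{i+1}\le C_0(3t_i)^\alpha+F_i/t_i^2.$$

Since $t_i\ge2^{j-1}t\ge jt$, (14) shows that $z_i=\mu_i/t_i^\alpha$ satisfies $z_{i+1}\le C(1+\sqrt{z_i})$, with $z_1=2^\alpha$. So the $z_i$ are bounded by a constant, and

$$\mu_i\le Ct_i^\alpha,\qquad F_i\le Cj^2t^{2+\alpha/2}t_i^{\alpha/2}.$$

*Step 3: regret.* On $D_i\setminus D_{i+1}$, a suboptimal choice forces $\Delta+t_i\le2h_i$, and hence $\Delta\le h_i^2/t_i$. On $D_K$ we have $\Delta\le2h_K$. Thus

$$\operatorname{Reg}(d_{B,K})\le\sum_{i<K}\frac{F_i}{t_i}+2\sqrt{\mu_KF_K}\le Ct^{1+\alpha}\sum_{j\ge1}j^22^{-(j-1)(1-\alpha/2)}\le Ct^{1+\alpha}.$$

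Without ties, cases 1 and 2 in the proof of Proposition 9 give $H_t(\{d\})\le2\operatorname{Reg}(d)+C_0t^{1+\alpha}$ for any rule $d$. Lemma 8 now yields $\operatorname{Reg}(\hat d)\le Ct^{1+\alpha}$.

Since $\mathcal E\le1$, this gives (12) with $\ell=1$. The argument following (12) completes the proof. The total failure probability is at most $(5+9N)\delta/n\le\delta$. ∎

## 7. Proof of Theorem 4

For the upper bound, split the sample in two and apply Theorem 1 with $\delta=n^{-1-\alpha}$. Then $L\asymp\log J$, and the exceptional event contributes at most $2M\delta\le C\rho^{1+\alpha}$.

For the lower bound, we plant many coefficients that are too small to detect. They add up coherently on a small group of patients. All limits below are uniform in $s$ and $J$ as $n\to\infty$.

**Parameters.** Put

$$q=s-1,\qquad c_0=\frac\zeta{4+\alpha},\qquad h=c_0\log J,\qquad \tau^2=\frac hn,\qquad r_0=q\tau^2\le n^{-\zeta},$$

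$$\epsilon=\min\{q\tau,\ \tfrac14r_0^{2/(4+\alpha)}\},\qquad \gamma=\frac\epsilon{q\tau}\le1,\qquad m=\lceil h/\gamma^2\rceil,\qquad \pi=\epsilon^\alpha.$$

Then $\epsilon\asymp\rho$, $\epsilon\to0$, $m\to\infty$, and $m\gamma^2\le2h$ for large $n$.

**The prior.** Choose $q$ disjoint blocks in $\{2,\dots,J\}$, each of size $G=\lfloor(J-1)/q\rfloor\ge J/(2q)$. Let $I$ contain one independent uniform index from each block. Set

$$\theta=\mathbf e_1+\tau\sum_{j\in I}\mathbf e_j,\qquad u_I(x)=\tau\sum_{j\in I}x_j.$$

Independently, draw $\sigma$ uniformly from $\{\pm1\}^m$. Given $(I,\sigma)$, draw points $Z=(z_1,\dots,z_m)$ as follows. Put $z_{i1}=0$. The other entries are independent signs, with $Ez_{ij}=\gamma\sigma_i$ for $j\in I$ and $Ez_{ij}=0$ otherwise.

Let $\nu$ be the uniform law on $\{1\}\times\{\pm1\}^{J-1}$. The law of $X$ is

$$(1-\pi)\,\nu(\,\cdot\mid|u_I|\le\tfrac12)+\frac\pi m\sum_{i=1}^m\delta_{z_i}.$$

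By Hoeffding's inequality, $\eta:=\nu(|u_I|>1/2)\le2e^{-1/(8r_0)}=o(1/n)$.

**Membership in $\mathcal P$.** Let $\mathcal G_I$ be the event that $\sigma_iu_I(z_i)\in[\epsilon/2,3\epsilon/2]$ for all $i$. If $\gamma=1$, it is certain. Otherwise

$$q\gamma^2=\epsilon^2/r_0\ge n^{\alpha c_0}/16,\qquad m\le2hq\le2n$$

for large $n$. So $\mathcal G_I$ fails with probability at most $2me^{-q\gamma^2/8}=o(1)$.

On $\mathcal G_I$, we have $0<|X^\top\theta|\le3/2$. The gap $2|X^\top\theta|$ is at least $\epsilon$ at the points $z_i$, which have total mass $\epsilon^\alpha$, and at least $1$ elsewhere. Thus (A2) holds with $C_0=1$.

Since $E_\nu(v^\top X)^4\le3\|v\|_2^4$, Cauchy–Schwarz gives

$$E(v^\top X)^2\ge(1-\pi)(1-\sqrt{3\eta})\|v\|_2^2\ge\|v\|_2^2/2.$$

So on $\mathcal G_I$ the trial belongs to $\mathcal P$.

**A second-moment bound.** Let $\mathbb P$ be the joint law of the prior and the data. Define a reference law $\mathbb Q$ for $(\sigma,Z,\text{data})$ as follows:

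- $\sigma$ and the entries $z_{ij}$, $j\ge2$, are independent uniform signs;
- given $Z$, the covariate law is $(1-\pi)\nu+\frac\pi m\sum_i\delta_{z_i}$;
- the coefficient vector is $\mathbf e_1$.

Under $\mathbb Q$, $\sigma$ is independent of $(Z,\text{data})$.

Restrict $\mathbb P$ to $\mathcal G_I$ and integrate out $I$. The resulting measure has $\mathbb Q$-density

$$\Lambda=E_I\Big[1_{\mathcal G_I}\prod_{j\in I}\prod_{i\le m}(1+\gamma\sigma_iz_{ij})\prod_{k\le n}\mathcal L_I(X_k,A_k,R_k)\Big],$$

where

$$\mathcal L_I=\chi_I(X)\exp\{u_I(X)(AR-X^\top\mathbf e_1)-u_I(X)^2/2\}.$$

Here $\chi_I=1$ at the points $z_i$, and $\chi_I=1\{|u_I|\le1/2\}/(1-\eta)$ on the support of $\nu$.

Let $I'$ be an independent copy of $I$. Then $K=|I\cap I'|$ is binomial with parameters $q$ and $1/G$. Gaussian integration gives

$$E_{\mathbb Q}(\mathcal L_I\mathcal L_{I'}|X,Z,\sigma)=\chi_I\chi_{I'}e^{u_Iu_{I'}}.$$

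The polynomial $1+y+y^2$ is positive everywhere and dominates $e^y$ for $|y|\le1$. Therefore

$$E_\nu[\chi_I\chi_{I'}e^{u_Iu_{I'}}]\le(1-\eta)^{-2}(1+\tau^2K+3r_0^2).$$

On $\mathcal G_I\cap\mathcal G_{I'}$, we also have $e^{u_I(z_i)u_{I'}(z_i)}\le1+3\epsilon^2$ for every $i$. On this event, then,

$$E_{\mathbb Q}(\mathcal L_I\mathcal L_{I'}|Z,\sigma)\le(1-\eta)^{-2}\exp(\tau^2K+3r_0^2+3\pi\epsilon^2).$$

Raise this to the power $n$, drop the indicators, and integrate over $Z$. The factors involving $Z$ contribute $(1+\gamma^2)^{mK}\le e^{2hK}$. Since $n\tau^2=h$, for large $n$,

$$E_{\mathbb Q}\Lambda^2\le2e^{3nr_0^2+3n\pi\epsilon^2}\,Ee^{3hK}\le2\exp\big(3nr_0^2+3n\pi\epsilon^2+qe^{3h}/G\big).$$

We compare the three terms in the exponent with $m\ge h/\gamma^2=nr_0^2/\epsilon^2$.

1. The first is at most $3\epsilon^2m=o(m)$.
2. The second is $3n\epsilon^{4+\alpha}/\epsilon^2\le3m/256$.
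3. We have $q^2=n\epsilon^2/(h\gamma^2)\le n\epsilon^2m$ and $n\epsilon^2\le n^{1-4c_0}\le J^{1-4c_0}$. So the third is at most $2q^2J^{3c_0-1}\le2J^{-c_0}m=o(m)$.

Hence $E_{\mathbb Q}\Lambda^2\le2e^{m/16}$ for large $n$.

**Conclusion.** For any estimated rule $\hat d$, let $F$ be the event that $\hat d(z_i)\ne\sigma_i$ for at most $m/4$ indices $i$. By independence and Hoeffding's inequality, $\mathbb Q(F)\le e^{-m/8}$. By Cauchy–Schwarz,

$$\mathbb P(F\cap\mathcal G_I)\le\sqrt2\,e^{-m/32}\to0.$$

On $\mathcal G_I\setminus F$, the regret is at least $\pi\epsilon/4=\epsilon^{1+\alpha}/4$. This event has $\mathbb P$-probability tending to one. So some trial in $\mathcal P$ gives regret at least $\epsilon^{1+\alpha}/4$ with probability $1-o(1)$. Both lower bounds follow. ∎

## 8. Proof of Theorem 5

Now $\tau=\sqrt{\log(Jn)/n}$. Put

$$q=s-1,\qquad \epsilon=\min\{q\tau/2,(q\tau^2)^{1/(2+\alpha)}\},\qquad \pi=\epsilon^\alpha\to0,$$

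$$\theta=\mathbf e_1+\tau\sum_{j=2}^s\mathbf e_j,\qquad z=-\epsilon\,\mathbf e_1+\frac{2\epsilon}{q\tau}\sum_{j=2}^s\mathbf e_j.$$

Let $X\sim(1-\pi)\nu+\pi\delta_z$. Then $X^\top\theta\in[1/2,3/2]$ under $\nu$, and $z^\top\theta=\epsilon$. So the trial is in $\mathcal P$ for large $n$.

Write $X_j$ for the $j$th coordinate, $Y=AR$, and $\hat\sigma_j^2=P_nX_j^2$. The $\ell_1$-PLS estimator minimizes

$$P_n(Y-X^\top\theta')^2+\lambda\sum_j\hat\sigma_j|\theta'_j|.$$

Put $W=Y-X_1$. Since $\pi\epsilon^2\le q\tau^2$, direct calculation gives $|EWX_j|\le5\tau$ for all $j$, and $|EX_1X_j|\le2\tau$ for $j\ge2$. After centering, these products are sub-Gaussian with variance proxy at most $5/4$. A union bound shows that, with probability tending to one,

$$\max_j|P_nWX_j|\le7\tau,\qquad \max_{j\ge2}|P_nX_1X_j|\le4\tau.$$

Since $\pi\to0$, we also have $\hat\sigma_j\in[0.9,1]$ for all $j$ with probability tending to one.

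On this event, for every $\lambda\in[82\tau,1]$, the minimizer over multiples of $\mathbf e_1$ has coefficient

$$\hat\theta_1=1+\frac{P_nWX_1}{\hat\sigma_1^2}-\frac\lambda{2\hat\sigma_1}\in(0,2).$$

For $j\ge2$,

$$2|P_n(Y-\hat\theta_1X_1)X_j|\le22\tau<\lambda\hat\sigma_j.$$

The optimality conditions hold strictly off the first coordinate, so $\hat\theta_1\mathbf e_1$ is the unique global minimizer. Its rule chooses $-1$ at $z$, where $+1$ is optimal. The regret is $2\pi\epsilon=2\epsilon^{1+\alpha}$, which proves the claim. ∎

## References

1. M. Qian and S. A. Murphy. Performance guarantees for individualized treatment rules. *Ann. Statist.* 39 (2011), 1180–1210.
2. F. Abramovich, V. Grinshtein and T. Levy. Multiclass classification by sparse multinomial logistic regression. *IEEE Trans. Inform. Theory* 67 (2021). arXiv:2003.01951.
3. T. Kitagawa and A. Tetenov. Who should be treated? Empirical welfare maximization methods for treatment choice. *Econometrica* 86 (2018).
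4. J.-Y. Audibert and A. B. Tsybakov. Fast learning rates for plug-in classifiers. *Ann. Statist.* 35 (2007).
5. H. Lee, T. Hwang and M.-h. Oh. Lasso bandit with compatibility condition on optimal arm. *ICLR* (2025). arXiv:2406.00823.
6. Y. Hu, N. Kallus and X. Mao. Fast rates for contextual linear optimization. *Management Science* 68 (2022).
7. R. Schapire, Y. Freund, P. Bartlett and W. S. Lee. Boosting the margin: a new explanation for the effectiveness of voting methods. *Ann. Statist.* 26 (1998).
8. P. Thomas, G. Theocharous and M. Ghavamzadeh. High confidence policy improvement. *ICML* (2015).
9. M.-F. Balcan, A. Broder and T. Zhang. Margin based active learning. *COLT* (2007).
10. Yu. Ingster, A. Tsybakov and N. Verzelen. Detection boundary in sparse regression. *Electron. J. Stat.* 4 (2010).
11. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
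12. M. Rudelson and S. Zhou. Reconstruction from anisotropic random measurements. *IEEE Trans. Inform. Theory* 59 (2013).
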